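\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{A phase function for pressure-driven fronts, and the global stability of segregated traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a proliferating tissue that pushes layers of non-proliferating cells with different mobilities. This cross-diffusion system has segregated traveling waves, which are seen in simulations, but convergence to them has not been proved. We show that, in one dimension, every such layered solution with a nondegenerate initial edge converges exponentially fast to a single translate of a unique wave. The number of layers, their masses and mobilities, and the pressure exponent are arbitrary, and the initial condition need not be monotone or close to the wave. The proof is based on a phase function, which assigns a translate of the wave to each cell. This function solves a linear parabolic problem with a maximum principle, which replaces the comparison principle that is not available for the system.
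\end{abstract}

\section{Introduction}

We are interested in the large time behavior of the system
\be\label{e.sys}
\begin{aligned}
&\partial_t n_1-\mu_1(n_1p_x)_x=G(p)n_1,\\
&\partial_t n_i-\mu_i(n_ip_x)_x=0,\quad 2\le i\le I,\qquad p=\rho^\gamma,\quad \rho=n_1+\dots+n_I.
\end{aligned}
\ee
Here, $n_i$ are the densities of $I\ge2$ cell populations, $\mu_i>0$ are their mobilities, and $\gamma>0$. All cells move down the gradient of a common pressure $p$, and only the first population proliferates. We assume that $G\in C^2([0,\infty))$ and that, for some homeostatic pressure $p_H>0$,
\be\label{e.G}
G>0\text{ on }[0,p_H),\qquad G<0\text{ on }(p_H,\infty),\qquad G'(p_H)<0.
\ee
After rescaling $x$, we take $\mu_1=1$. A weighted sum in the definition of $\rho$ reduces to \eqref{e.sys} by rescaling each $n_i$.

\subsubsection*{Layered solutions}

Populations driven by a common pressure can stay segregated, as was shown in \cite{BGHP} and, in the presence of growth, in \cite{BDM}. We call a solution \emph{layered} if there are interfaces
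\[
x_-<s(t)=s_1(t)<s_2(t)<\dots<s_I(t)
\]
such that $n_1$ occupies $(x_-,s_1)$ and $n_i$ occupies $(s_{i-1},s_i)$. Either $x_-=-\infty$, or $x_-=0$ and $p_x(t,0)=0$. The second case describes, by reflection, a symmetric tumor of finite size. The pressure and the velocity $-\mu_ip_x$ are continuous across the inner interfaces, which move with the cells, and $p=0$ for $x\ge s_I$. The precise definition is in Section~\ref{s.mass}. We refer to $(x_-,s)$ as the \emph{core} and to $(s,s_I)$ as the \emph{rim}. The masses $M_i=\int n_i\,dx$, $i\ge2$, are conserved.

\subsubsection*{Segregated traveling waves and their stability}

Lorenzi, Lorz and Perthame \cite{LLP} constructed segregated traveling waves for two populations with different mobilities. Such waves were compared with individual-based models in \cite{ChLM}, and studied for any number of populations by Carrillo, Lorenzi and Macfarlane \cite{CLM}. The closest work to ours is that of Falc\'o, Crossley, Conte and Lorenzi \cite{FCCL}, on the speed and the stability of the two-population waves. They find the waves to be stable only when the non-proliferating cells are the more mobile ones, and they also analyze shape perturbations of incompressible circular waves.

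For one population, convergence to a sharp traveling wave is well understood \cite{Biro,DQZ}, and the proofs rest on the comparison principle. For \eqref{e.sys}, the mobility and the growth rate jump at places that depend on the solution, so that two pressures solve different equations. Moreover, the speed of an interface is given by $p_x$, which an ordering of the pressures does not control. We are not aware of any theorem on convergence to these waves.

\subsection{The main result}

By a traveling wave we mean a layered solution on the line with $p=P(x-ct)$ and $s_i=ct+\ell_i$, where $c>0$, $\ell_1=0$ and $P(-\infty)=p_H$. We check in Proposition~\ref{p.wave} that there is exactly one for given masses. Its speed $c_*$ depends on the rim only through
\be\label{e.L}
L=\sum_{i=2}^I\frac{M_i}{\mu_i}.
\ee
We assume that the initial condition is layered, and that its pressure $p_0$ is continuous and satisfies, for some $C_0>0$,
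\be\label{e.data}
C_0^{-1}\min(1,s_I(0)-x)\le p_0(x)\le C_0\min(1,s_I(0)-x)\quad\text{for }x_-<x\le s_I(0).
\ee

\begin{thm}\label{t.main}
Assume \eqref{e.G} and \eqref{e.data}. Then a global layered solution exists. For every such solution, there are $x_0\in\R$ and $C,\lambda>0$ so that, for all $t\ge0$,
\be\label{e.main}
\sup_{x>x_-}|p(t,x)-P(x-c_*t-x_0)|+\sum_{i=1}^I|s_i(t)-c_*t-x_0-\ell_i|\le Ce^{-\lambda t}.
\ee
\end{thm}

No ordering of the mobilities is required. The theorem does not cover data in which the populations are mixed or reordered, nor transverse perturbations in higher dimensions. Thus, an instability for unfavorable mobilities, as reported in \cite{FCCL,LLP}, has to involve perturbations outside the layered class.

\subsection{Key elements of the proof}

\subsubsection*{The phase function}

For a scalar equation with a decreasing wave $W$, the function $x-c_*t-W^{-1}(u)$ tells which translate of $W$ passes through a given point of the graph of $u$. Its derivative is a multiple of the shape defect function of An, Henderson and Ryzhik \cite{AHR}, which compares the slope of $u$ with that of $W$ at the same height. We use this definition in the core, with the core profile continued past the interface by its own differential equation.

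In the rim, we do not use the profile of the wave. Instead, we attach to each cell a fictitious rim that moves rigidly at the speed $c_*$ and has the correct position and pressure at that cell. We follow it back to its inner end and read off the phase there. The resulting function $Y$ is continuous, and it solves a linear parabolic equation with no source and no zero order term, both in the core and in the rim.

\subsubsection*{The position of the interface}

At the end of the core, the derivative of $Y$ jumps by
\[
k(t)\big(Y-S(t)\big),\qquad S(t)=s(t)-c_*t,\quad k(t)\ge0.
\]
That is, the interface pulls the phase toward its own position. The second key fact is that $S(t)$ always lies between the minimum and the maximum of $Y(t,\cdot)$ over the rim. Together, these give a maximum principle and a Harnack inequality for $Y$. We then use the barriers of Fife and McLeod \cite{FM} far behind the front, and the squeezing iteration of Chen \cite{Chen}. The equation degenerates at the outer edge, and we reach the edge by using phase functions with speeds slightly different from $c_*$.

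\subsection{Organization of the paper}

In Section~\ref{s.prelim}, we rewrite \eqref{e.sys} as a single equation, construct the wave and prove a priori bounds. The phase function is studied in Section~\ref{s.phase}, and \eqref{e.main} is proved in Section~\ref{s.conv}. Appendix~\ref{s.exist} contains the existence proof. Constants may depend on the solution but not on time.

\section{The mass coordinate, the wave and a priori bounds}\label{s.prelim}

\subsection{The mass coordinate}\label{s.mass}

Let $\mu$ be the mobility of the population present at a given point, and set
\[
z=\int_{s(t)}^x\frac{\rho}{\mu}\,dx',\qquad u=\frac{\gamma}{\gamma+1}\,p^{1+1/\gamma},\qquad\alpha=\frac1{\gamma+1}\in(0,1).
\]
The rim becomes the fixed interval $(0,L)$, on which $\mu=\mu(z)$ is a step function independent of time. The core becomes $(-m(t),0)$, where $m(t)\le\infty$ is its mass. We write $1/\rho=\sigma(u)$ and $G(p)=g(u)$, and let $K$ be the value of $u$ at $p=p_H$. Note that $\sigma$ is a multiple of $u^{-\alpha}$, that $dp=\sigma\,du$, and that the velocity is $-\mu p_x=-u_z$.

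The derivative along the motion of the cells is
\[
D=\partial_t-Q\partial_z,\qquad Q(t,z)=\mathbf 1_{z<0}\int_z^0g(u(t,y))\,dy.
\]
The position $X(t,z)$ satisfies
\be\label{e.X}
X_z=\mu\sigma(u),\qquad DX=-u_z,\qquad X(t,0)=s(t).
\ee
Differentiating the second identity in $z$ gives
\be\label{e.u}
Du=a(z,u)u_{zz}+\mathbf 1_{z<0}f(u),\qquad a=\frac{u}{\alpha\mu(z)\sigma(u)},\quad f=\frac{ug(u)}{\alpha},\qquad u(t,L)=0.
\ee
If $x_-=0$, we also have $m'=Q(t,-m)$ and $u_z(t,-m)=0$. The functions $a$ and $f$ are $C^1$ in $u\ge0$, and $f'(K)<0$. The interface conditions say that $u$ and $u_z$ are continuous, and \eqref{e.data} implies that $u(0,z)$ is comparable to $\min(1,L-z)$.

\begin{defn}
A layered solution is a continuous function $u$, bounded on bounded time intervals and positive for $z<L$, such that $u_t,u_z,u_{zz}$ are locally in $L^r$ on $\{t>0,\ z<L\}$ for all $r<\infty$, and \eqref{e.u} holds almost everywhere, with the above boundary conditions. The function $X$ is recovered from $X_z=\mu\sigma(u)$ and $s'=-u_z(t,0)$.
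\end{defn}

In the core, we also use $U(t,X(t,z))=u(t,z)$. This function is a classical solution to
\be\label{e.U}
U_t=b(U)U_{xx}+f(U),\quad x_-<x<s(t),\qquad b(u)=u\sigma(u)/\alpha.
\ee

We use the standard maximum principles for strong solutions \cite{Lieb} and two results on uniformly parabolic equations.

The first is the weak Harnack inequality \cite{KS,Wang}. Suppose that $y\ge0$ is continuous in a rectangle and satisfies
\be\label{e.super}
y_t\ge\min(C^{-1}y_{zz},Cy_{zz})-C|y_z|-Cy,
\ee
in the strong or, more generally, in the viscosity sense. If $y\ge\Delta$ on half of a sub-rectangle, in measure, then $y\ge\kappa\Delta$ on any strictly later sub-rectangle that stays away from the lateral sides. Here, $\kappa>0$ depends only on $C$ and on the three rectangles.

The second is the $W^{1,2}_r$ theory, $r>2$, for leading coefficients that are measurable in $z$ and uniformly continuous in $t$ \cite{KK}. Together with the H\"older estimate of \cite{KS}, it bounds $u_z$ in the interior of any rectangle of fixed size and $z$-range on which $u$ is bounded above and away from zero.

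\subsection{The traveling wave}

Segregated waves are constructed in \cite{CLM,LLP}. We include a proof, as we need uniqueness and the sign property \eqref{e.sign} under the assumption \eqref{e.G}.

In a traveling wave, the whole rim has the velocity $c$, so that $u=c(L-z)$ there. The core profile solves
\be\label{e.W}
-cW'=b(W)W''+f(W),\qquad W(-\infty)=K,
\ee
with $W(0)=cL$ and $-\sigma(W(0))W'(0)=c$.

\begin{prop}\label{p.wave}
There is exactly one traveling wave, and $c_*L<K$. Its core profile continues as a strictly decreasing solution to \eqref{e.W} that reaches zero at a finite point. Along this solution, $-\sigma(W)W'=V(W)$, where $V\in C^2((0,K))$ is positive and
\be\label{e.sign}
c_*-V(u)\ \text{ has the sign of }\ u-c_*L.
\ee
\end{prop}

\noindent{\bf Proof.} The point $(K,0)$ is a saddle for \eqref{e.W}. On the branch of its unstable manifold with $W>K$, the derivative $W'$ stays positive, because $f<0$ there. Hence, a wave lies on the other branch. On that branch, the velocity $V_c=-\sigma W'$ solves, as a function of $u=W$,
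\be\label{e.V}
V_c'=\frac{\alpha(c-V_c)}{u}-\frac{\sigma g}{V_c},\qquad\text{that is,}\qquad\Big(\frac{V_c-c}{\sigma}\Big)'=-\frac g{V_c}.
\ee
As $u$ decreases in $(0,K)$, the function $V_c$ can neither vanish, since $V_c'<0$ when $V_c$ is small, nor blow up. It is thus positive on $(0,K)$, and it is continuous in $c$.

We claim that $V_c$ is strictly decreasing in $c$. Near $K$, we have $V_c\sim\nu(K-u)$, where $\nu>0$ solves $\nu^2+\alpha c\nu/K=\sigma(K)|g'(K)|$. Thus, if $c_2>c_1$, then $V_{c_2}-V_{c_1}<0$ near $K$. At the largest zero of this difference in $(0,K)$, its derivative would be non-positive, while it equals $\alpha(c_2-c_1)/u$ by \eqref{e.V}. This proves the claim.

It follows that $\Phi(c,u)=(V_c(u)-c)/\sigma(u)$ is strictly decreasing in both variables. The conditions at the interface read $\Phi(c,cL)=0$. For small $c$, we have $\Phi(c,cL)\ge\Phi(c,K/2)>0$, while $\Phi(c,cL)<0$ for $c$ close to $K/L$. This gives a unique $c_*$, as well as \eqref{e.sign} for $V=V_{c_*}$. Finally, $-W'=V/\sigma\ge\Phi(c_*,c_*L/2)>0$ when $W\le c_*L/2$, so that $W$ reaches zero.~$\Box$

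\medskip
From now on, $W$ is this continued profile, extended by zero to the right of its zero. Its inverse is
\be\label{e.Xi}
\Xi(u)=-\int_{c_*L}^u\frac{\sigma(u')}{V(u')}\,du',\qquad0\le u<K.
\ee
The functions $K-W$, $W'$ and $W''$ decay exponentially at $-\infty$.

\subsection{A priori bounds}

\begin{lem}\label{l.bounds}
(i) There are $\eps_0,\lambda,C>0$ so that, for all $t\ge0$,
\be\label{e.bd1}
\eps_0\min(1,L-z)\le u\le K+Ce^{-\lambda t},\qquad s(t)\ge\eps_0t-C.
\ee
(ii) For every sufficiently small $\delta>0$, there is $t_*\ge1$ so that, for $t\ge t_*$,
\begin{align}
&u(t,z)+c_*z\le K-2\delta\quad\text{for }0\le z\le L,\label{e.bd2}\\
&\sup_{x_-\le x\le0}|U(t,x)-K|+K-W(-s(t))<e^{-\delta t}.\label{e.bd3}
\end{align}
\end{lem}

\noindent{\bf Proof of (i).} We regard $Q$ as a given coefficient. It grows at most linearly in $z$, and the barriers below are independent of $z$ near the left end of the domain, so the usual comparison principle applies.

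Let $\phi=2-(z_+/L)^2$ and take $q$ large. For small $\lambda>0$, the function $K+qe^{-\lambda t}\phi$ is a supersolution to \eqref{e.u}. In the core, this holds because $f(K+r)\le-\lambda r$ for $0\le r\le2q$. In the rim, it holds because $\phi''=-2/L^2$ and $a$ is bounded below for $u\ge K$. This gives the upper bound. When $m$ is finite, it also gives $m'\ge-Ce^{-\lambda t}m$. In both cases, $m(t)\ge m_0$ for some $m_0>0$.

Next, for $0<d<m_0$, let $\psi=L-z$ on $[0,L]$, $\psi=L-z-z^2/(2d)$ on $[-d,0]$, and $\psi=L+d/2$ for $z\le-d$. For small $\eps$, the function $\eps\psi$ is a subsolution outside $[-d,0]$. On that interval, $|Q|\le Cd$, whence
\[
-Q\eps\psi'-a(z,\eps\psi)\eps\psi''-f(\eps\psi)\le\eps\Big(Cd+\frac{C\eps^{1+\alpha}}{d}-\frac{LG(0)}{2\alpha}\Big)<0,
\]
if first $d$ and then $\eps$ are small. This gives the lower bound on $u$.

As $\alpha<1$, it follows that $X$ is continuous up to $z=L$ and that $0\le X-s\le C$ in the rim. By \eqref{e.X}, we have $\frac d{dt}\int_0^LX\,dz=u(t,0)\ge\eps L$, and the bound on $s$ follows.~$\Box$

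\medskip\noindent{\bf Proof of (ii).} Fix a small $\eta>0$. In the rim, and from a large time on, compare $u$ with
\[
(K+\eta)(1-z/L)+\eta+qe^{-\lambda t}\phi(z).
\]
This is a supersolution if $\lambda=\lambda(\eta)$ is small. Hence, for large $t$,
\be\label{e.lin}
u\le K(1-z/L)+3\eta\quad\text{on }[0,L].
\ee
The function $y=K+\eta-u$ is eventually positive. It satisfies \eqref{e.super} on compact subsets of $(-m_0,L)$, because $f(u)\le C(K-u)_+$. By \eqref{e.lin}, $y\ge K/3$ for $z\ge L/2$. The weak Harnack inequality gives $y\ge\kappa$ on $[0,L/2]$ for large $t$, with $\kappa$ independent of $\eta$.

Fix $z_1\in(0,L/2)$ with $c_*z_1\le\kappa/2$. Then $u+c_*z$ is at most $K+\eta-\kappa/2$ on $[0,z_1]$, and at most $K+3\eta-(K/L-c_*)z_1$ on $[z_1,L]$. Taking $\eta$ small proves \eqref{e.bd2}.

For \eqref{e.bd3}, extend $U$ evenly if $x_-=0$. Let $t_n\to\infty$ and $x_-\le x_n\le\eps_0t_n/2$. By \eqref{e.bd1}, a subsequence of $U(t_n+\cdot,x_n+\cdot)$ converges to a solution to \eqref{e.U} on $\R^2$ that lies between a positive constant and $K$. Comparison with $y'=f(y)$ shows that the limit is $K$. Thus, $U\to K$ uniformly on $\{x_-\le x\le\eps_0t/2\}$.

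In this region, $K-U$ solves, for large $t$, a linear equation with bounded diffusivity and with zero order coefficient at most $f'(K)/2<0$. For small $\lambda$, it is bounded in absolute value by the supersolution $Ce^{-\lambda\eps_0t/2}\cosh(\lambda x_+)$. Since $K-W(-s(t))$ is also exponentially small, \eqref{e.bd3} follows.~$\Box$

\medskip
We fix such a $\delta$, so small that, in addition,
\be\label{e.delta}
f'\le-3\delta\quad\text{on }[K-2\delta,K+2\delta].
\ee
In the rest of the proof, $t\ge t_*$.

\section{The algebra of the phase function}\label{s.phase}

\subsection{The equation for the phase}

Let $|c-c_*|\le\eta_0:=\min(c_*/2,\delta/L)$. For $0\le z\le L$, set
\be\label{e.Lambda}
\Lambda_c(z,u)=\Xi(u+cz)+\int_0^z\mu(y)\,\sigma\big(u+c(z-y)\big)\,dy.
\ee
The argument of $\sigma$ is the profile of a rim that moves rigidly at the speed $c$ and takes the value $u$ at $z$. By Lemma~\ref{l.bounds}, the quantity $u(t,z)+cz$ stays in a fixed compact subset of $(0,K)$.

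\begin{defn}
The phase function with speed $c$ is
\[
Y_c(t,z)=X(t,z)-ct-\Lambda_c(z,u(t,z)),\qquad0\le z\le L.
\]
We write $Y=Y_{c_*}$, and set $Y=X-c_*t-\Xi(u)$ at the points of the core where $u<K$.
\end{defn}

Both $\sigma(r)$ and $r\sigma'(r)$ are integrable at $r=0$. Hence, $\Lambda_c(z,u)$ is bounded, $Y_c$ is continuous up to $z=L$, and, by differentiating \eqref{e.Lambda} in $c$,
\be\label{e.change}
|Y_c-Y-(c_*-c)t|\le C_1|c-c_*|\quad\text{in the rim}.
\ee

\begin{prop}\label{p.phase}
The function $Y$ for $z\ne0$, and each $Y_c$ for $0<z<L$, solve an equation of the form
\be\label{e.Y}
Y_t=a(z,u)Y_{zz}+\beta(t,z)Y_z.
\ee
Moreover, $Y$ is continuous at $z=0$ and, with $S(t)=s(t)-c_*t$,
\be\label{e.jump}
Y_z(t,0+)-Y_z(t,0-)=k(t)\big(Y(t,0)-S(t)\big),\qquad0\le k(t)\le C.
\ee
The coefficient $\beta$ is bounded, uniformly in time, on any bounded interval that stays away from $z=L$ and $z=-m(t)$, and on which $u$ stays below $K$ by a fixed amount.
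\end{prop}

\noindent{\bf Proof.} In the rim, let $R=-\partial_u\Lambda_c>0$ and $w=-u_z-c$. It follows from \eqref{e.Lambda} that
\[
\partial_z\Lambda_c=c\,\partial_u\Lambda_c+\mu(z)\sigma(u).
\]
Using \eqref{e.X} and \eqref{e.u}, we find
\be\label{e.rim}
\partial_zY_c=-Rw,\qquad\partial_tY_c=w-aRw_z.
\ee

In the core, let $R=-\Xi'(u)=\sigma/V$ and $w=-u_z-V(u)$. Up to the factor $\sigma$, this $w$ is the shape defect function of \cite{AHR} for \eqref{e.U}. Again, $Y_z=\sigma+Ru_z=-Rw$. Since $u_{zz}=-w_z+V'(w+V)$, we have
\[
DY=-u_z-c_*+R(au_{zz}+f)=(1+aRV')w-aRw_z+\big[V-c_*+R(aVV'+f)\big].
\]
By \eqref{e.V}, $aVV'+f=V(c_*-V)/\sigma$, so the bracket vanishes.

Substituting $w=-Y_z/R$ here and in \eqref{e.rim} gives \eqref{e.Y}, with
\[
\beta=Q-\frac{1+aR_z}{R}-\mathbf 1_{z<0}\,aV'(u),
\]
where $R_z$ is the total derivative. The bound on $\beta$ follows from \eqref{e.bd1} and the interior bound on $u_z$.

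At $z=0$, the two definitions of $Y$ agree, and so do those of $R$. As $u_z$ is continuous, the jump of $Y_z$ is $R(c_*-V(u))$. On the other hand, $Y(t,0)-S=-\Xi(u)$. By \eqref{e.sign} and \eqref{e.Xi}, both have the sign of $u-c_*L$. Their ratio is bounded, because $V$ is $C^1$, $\Xi'<0$, and $u(t,0)$ stays in a compact subset of $(0,K)$.~$\Box$

\medskip
The jump has the right sign as long as $S$ is controlled.

\begin{cor}\label{c.harnack}
Consider a rectangle in which $\beta$ is bounded as in Proposition~\ref{p.phase}. Let $h(t)$ be smooth and non-decreasing, with $S\le h$, and suppose that $y=h-Y>0$. Then the weak Harnack inequality holds for $y$, also across $z=0$. The same is true for $y=Y-h>0$ if $h$ is non-increasing and $S\ge h$.
\end{cor}

\noindent{\bf Proof.} In both cases, \eqref{e.jump} gives $y_z(0+)-y_z(0-)\le ky$. Take $M>\sup k$. The function $e^{-M|z|}y$ satisfies \eqref{e.super} for $z\ne0$. At $z=0$, it has a strictly concave corner, so no smooth function touches it from below there. It is, therefore, a viscosity supersolution in the whole rectangle.~$\Box$

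\subsection{The interface and the outer edge}

We now control $S$ by the phase, and show that no boundary condition is needed at $z=L$. Define the displacement from a rigidly moving rim by
\be\label{e.Z}
Z_c=X-ct-\Lambda_c(z,c(L-z))=X-ct-\Xi(cL)-\int_0^z\mu(y)\sigma(c(L-y))\,dy.
\ee
Note that $Z_{c_*}(t,0)=S(t)$.

\begin{lem}\label{l.rim}
(i) For all $t\ge t_*$ and $z\in[0,L]$,
\be\label{e.between}
\min_{[0,L]}Y_c(t,\cdot)\le Z_c(t,z)\le\max_{[0,L]}Y_c(t,\cdot).
\ee
(ii) The maximum and the minimum of $Y_c$ over $[t_0,t_1]\times[0,L]$ are attained on the set $\Gamma=\{t=t_0\}\cup\{z=0\}$.
\end{lem}

\noindent{\bf Proof of (i).} Let $v=u-c(L-z)$. As $\Lambda_c$ is decreasing in $u$, the difference $Y_c-Z_c$ has the sign of $v$. On the other hand,
\[
\partial_zZ_c=\mu\big(\sigma(u)-\sigma(u-v)\big)
\]
has the sign of $-v$. Thus, $v\ge0$ at any maximum point $z<L$ of $Z_c(t,\cdot)$. Since also $v(t,L)=0$, we conclude that
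\be\label{e.atmax}
Y_c\ge Z_c\quad\text{at every maximum point of }Z_c(t,\cdot).
\ee
In the same way, $Y_c\le Z_c$ at every minimum point.~$\Box$

\medskip\noindent{\bf Proof of (ii).} We first prove the statement for $Z_c$. For small $\theta\ne0$, replace $\sigma(c(L-y))$ by $\sigma(c(L-y)+\theta)$ in \eqref{e.Z}. This defines a function $Z^\theta$ for $0\le z\le L_\theta=\min(L,L+\theta/c)$. We have $Z^\theta_t=-v_z$, and $Z^\theta_z$ has the sign of $\theta-v$.

Suppose that $Z^\theta-\eps t$, with $\eps>0$, has a maximum at a point with $t>t_0$ and $0<z<L_\theta$. There, $v=\theta$ and $v_z\le-\eps$. But then $Z^\theta$ is strictly increasing to the right of this point, a contradiction. If $\theta<0$, a maximum at $z=L_\theta$ is also impossible, as $v-\theta=u>0$ there. Letting $\eps\downarrow0$ and $\theta\uparrow0$, we see that $Z_c$ attains its maximum on $\Gamma$. For the minimum, we use $Z^\theta+\eps t$ with $\theta>0$. Then $v-\theta<0$ at $z=L$, which rules out a minimum there.

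By \eqref{e.atmax}, we now have $\max Z_c\le\max_\Gamma Y_c$. In particular, $Y_c(t,L)=Z_c(t,L)\le\max_\Gamma Y_c$. We apply the maximum principle to \eqref{e.Y} on $[0,L-\eta]$ and let $\eta\downarrow0$, using the continuity of $Y_c$. The minimum is treated in the same way.~$\Box$

\section{Convergence to the wave: proof of Theorem~\ref{t.main}}\label{s.conv}

\subsection{The setup and the main lemmas}

Fix $A>0$ so that
\be\label{e.A}
W(-A)>K-\delta,\qquad|W''(\xi)|\sup_{|u-K|\le2\delta}|b'(u)|\le\delta\quad\text{for }\xi\le-A.
\ee
Increase $t_*$ so that $s(t)\ge A+1$ for $t\ge t_*$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty,-A-1]$ and to $0$ on $[-A,\infty)$. Choose $q_0\in(0,\delta]$ so that $W'-q_0\chi'\le W'/2$ on $[-A-1,-A]$.

\begin{defn}
Let $0<q\le q_0$. The solution is \emph{below} $(h,q)$ at the time $t$ if
\[
Y(t,\cdot)\le h\ \text{ on }[0,L],\qquad U(t,x)\le(W+q\chi)(x-c_*t-h)\ \text{ on }[0,s(t)].
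\]
It is \emph{above} $(h,q)$ if
\[
Y(t,\cdot)\ge h\ \text{ on }[0,L],\qquad U(t,x)\ge(W-q\chi)(x-c_*t-h)\ \text{ on }[0,s(t)].
\]
It is \emph{trapped} by $(h_-,h_+,q)$ if it is above $(h_-,q)$ and below $(h_+,q)$.
\end{defn}

Trapping is preserved if $q\le q_0$ or the interval $[h_-,h_+]$ is enlarged. By \eqref{e.between}, being below $(h,q)$ implies $S(t)\le h$, and being above implies $S(t)\ge h$. The first lemma says that these properties persist.

\begin{lem}\label{l.invariance}
After decreasing $q_0$, there is $B>0$ with $Bq_0\le1/2$ such that the following holds for $t_0\ge t_*$ and $e^{-\delta t_0}\le q\le q_0$.

(i) If the solution is below $(h,q)$ at $t_0$, then it is below $(h+Bq,qe^{-\delta(t-t_0)})$ at all $t\ge t_0$.

(ii) If it is above $(h,q)$ at $t_0$, and $c_*t_0+h\ge A+2$, then it is above $(h-Bq,qe^{-\delta(t-t_0)})$ at all $t\ge t_0$.
\end{lem}

The second lemma says that the trap contracts.

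\begin{lem}\label{l.squeeze}
Given $\Delta_0>0$, there are $\eps,\theta\in(0,1)$, $T>0$ and $t_{**}\ge t_*$ with the following property. Suppose that the solution is trapped by $(h_-,h_+,\eps\Delta)$ at $t_0\ge t_{**}$, where
\be\label{e.hyp}
h_+-h_-=\Delta\le\Delta_0,\qquad\eps\Delta\ge e^{-\delta t_0}.
\ee
Then the same holds at $t_0+T$, with $\Delta$ replaced by $(1-\theta)\Delta$, and with $h_\pm$ changed by at most $2\Delta$.
\end{lem}

We postpone their proofs and first deduce the theorem.

\subsubsection*{Proof of Theorem~\ref{t.main}}

Existence is proved in Appendix~\ref{s.exist}. We begin by trapping the solution. Take $t_0$ large. As $U\le K+q_0/2$, the solution is below $(h_+,q_0)$ at $t_0$ if $h_+$ is large enough. It is also above $(h_-,q_0)$ for $h_-=A+2-c_*t_0$. Indeed, $Y+c_*t_0\ge s(t_0)-C\ge A+2$ in the rim. Moreover, the lower barrier is at most $K-q_0$, and it vanishes for $x\ge A+2+\Xi(0)$, while $U\to K$ on bounded sets by the proof of Lemma~\ref{l.bounds}.

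Set $\Delta_0=h_+-h_-+2Bq_0$. By Lemma~\ref{l.invariance}, the hypotheses of Lemma~\ref{l.squeeze} hold with $\Delta=\Delta_0$ at some later time. We iterate Lemma~\ref{l.squeeze}, and use Lemma~\ref{l.invariance} between the steps. The endpoints of the traps converge geometrically to a common limit $x_0$. Taking into account \eqref{e.bd3} and \eqref{e.between}, we obtain
\be\label{e.almost}
\sup_{[0,L]}\big(|Y-x_0|+|Z_{c_*}-x_0|\big)+\sup_{x_-<x\le s(t)}|U-W(x-c_*t-x_0)|\le Ce^{-\lambda t}.
\ee
The bound on $Z_{c_*}$ says that each cell of the rim is within $Ce^{-\lambda t}$ of its position in the shifted wave. This gives \eqref{e.main} for the interfaces. Together with the bound on $U$, it also gives \eqref{e.main} in the core.

It remains to consider the pressure in the rim. If $u'$ lies between $u(t,z)$ and $c_*(L-z)$, then $u'+c_*z$ lies in a fixed compact subset of $(0,K)$, and
\[
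-\partial_u\Lambda_{c_*}(z,u')\ge|\Xi'(u'+c_*z)|+\frac{\min_i\mu_i}{c_*}\big(\sigma(u')-\sigma(u'+c_*z)\big)\ge\frac{\sigma(u')}{C}.
\]
Since $dp=\sigma\,du$, the pressure of a cell differs from its pressure in the wave by at most $C|Y-Z_{c_*}|$. As $P$ is Lipschitz, \eqref{e.main} follows from \eqref{e.almost}, in the rim and beyond it.~$\Box$

\subsection{The proof of Lemma~\ref{l.invariance}}

We treat both parts together, the upper signs corresponding to (i). For small $\eta>0$, set
\[
q(t)=qe^{-\delta(t-t_0)},\qquad h(t)=h\pm\big(\eta+B(q-q(t))\big),\qquad\bar U=(W\pm q(t)\chi)(\xi),
\]
where $\xi=x-c_*t-h(t)$. We claim that, for large $B$,
\be\label{e.strict}
\pm\big(\bar U_t-b(\bar U)\bar U_{xx}-f(\bar U)\big)>0\quad\text{wherever }\bar U>0.
\ee
For $\xi\ge-A$, the left side equals $B\delta q(t)|W'|$. For $\xi\le-A-1$, it is at least $(-\delta-\delta+3\delta)q(t)$, by \eqref{e.delta} and \eqref{e.A}. In between, it is at least $(B\delta|W'|/2-C)q(t)$, with $C$ independent of $B$, and $|W'|$ is bounded below there. This proves \eqref{e.strict}. We then decrease $q_0$ so that $Bq_0\le1/2$.

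At the time $t_0$, we have the strict inequalities
\be\label{e.two}
\pm(h(t)-Y)>0\ \text{ on }[0,L],\qquad\pm(\bar U-U)>0\ \text{ on }[0,s(t)].
\ee
Suppose that one of them first fails at a time $t_1$. By \eqref{e.between}, $\pm(h(t)-S(t))\ge0$ for $t\le t_1$. We rule out each possible place of contact.

Contact at $0<x<s(t_1)$ is excluded by \eqref{e.U}, \eqref{e.strict} and the positivity of $U$.

At $x=0$, we have $\xi\le-s(t_1)$ in case (i), and $\xi\le-A-1$ in case (ii). Thus, $\chi=1$ there. As $q(t_1)\ge e^{-\delta t_1}$, contact is excluded by \eqref{e.bd3}.

If there is contact in the rim, then $Y(t_1,0)=h(t_1)$, by Lemma~\ref{l.rim}(ii) and the monotonicity of $h$. If $U=\bar U$ at $x=s(t_1)$, then $\xi>-A$ at this point, since $U\le K-2\delta$ there, while $\bar U>K-2\delta$ for $\xi\le-A$. Hence, $U=W(\xi)$, and again $Y(t_1,0)=h(t_1)$.

It remains to exclude this last equality. If it holds, then $\chi=0$ in a neighborhood of $(t_1,s(t_1))$. In that neighborhood, \eqref{e.two} says that $y=\pm(h(t)-Y)>0$ for $t<t_1$, on both sides of $z=0$. Corollary~\ref{c.harnack} then bounds $y(t,0)$ away from zero as $t\uparrow t_1$, which is a contradiction.

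Thus, \eqref{e.two} holds for all $t\ge t_0$, and we let $\eta\downarrow0$.~$\Box$

\subsection{The proof of Lemma~\ref{l.squeeze}}

Write $q=\eps\Delta$. We choose constants $N$, $\kappa$, $\eps$ and $T$, in this order, with $\eps\Delta_0\le q_0/4$. For large $t_{**}$, we have $c_*t_0+h_-\ge s(t_0)-\Delta_0\ge A+2$. By Lemma~\ref{l.invariance},
\be\label{e.trap}
\text{the solution is trapped by }(h_--Bq,\,h_++Bq,\,q)\text{ for all }t\ge t_0.
\ee
In particular, $S(t)\in[h_--1,h_++1]$. By \eqref{e.bd1}, $s-X$ is comparable to $|z|$ in the core. We may, therefore, fix $N$, depending only on $\Delta_0$, so that
\be\label{e.N}
\chi(\xi)=1\ \text{ and }\ |W'(\xi)|\le\frac1{4B},\quad\text{for }\xi=X(t,z)-c_*t-h,\ \ z\le-N,\ \ h\in[h_--1,h_++1].
\ee
Increase $t_{**}$ so that $m(t)>N+2$ and $X(t,-N-2)>0$ for $t\ge t_{**}$.

\subsubsection*{Step one: a bound on the phase}

For $-N-1\le z\le0$, the arguments of both barriers in \eqref{e.trap} are at least some $-C_N$. If $\eps$ is small, then $u\le(K+W(-C_N))/2<K$ on this interval. Thus, $Y$ is defined there, and the bounds in Proposition~\ref{p.phase} do not depend on $\eps$ or $\Delta$.

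Where $\chi=0$, the barrier inequalities are exactly bounds on $Y$. Where $\chi>0$, we apply to them the function $\Xi$, which is Lipschitz on the relevant range. This gives, with a larger $C_N>B$,
\be\label{e.window}
h_--C_Nq<Y<h_++C_Nq\quad\text{on }[t_0,\infty)\times[-N-1,L].
\ee

\subsubsection*{Step two: a gain in the core}

One of the inequalities $Y\le(h_-+h_+)/2$ and $Y\ge(h_-+h_+)/2$ holds on at least half of the rectangle $[t_0,t_0+1]\times[0,L/2]$. We assume that it is the first one, and improve the upper barrier. In the other case, the same argument with the signs reversed improves the lower barrier.

Set $H=h_++C_Nq$ and $t_1=t_0+2+4C_1$, with $C_1$ from \eqref{e.change}. By \eqref{e.trap} and \eqref{e.window}, Corollary~\ref{c.harnack} applies to $H-Y$. It gives $\kappa\in(0,1)$, independent of $\eps$ and $\Delta$, so that
\be\label{e.gain1}
Y\le H-\kappa\Delta\quad\text{on }[t_0+2,t_1]\times[-N,0].
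\ee
We decrease $\kappa$ so that $\kappa\Delta_0\le\min(4C_1\eta_0,8Bq_0)$.

\subsubsection*{Step three: a gain in the rim}

Let $\eta=\kappa\Delta/(4C_1)$ and $c=c_*-\eta$. We apply Lemma~\ref{l.rim}(ii) on $[t_0+2,t_1]$ to $Y_c-\eta(t_0+2)$. By \eqref{e.change}, this function differs from $Y+\eta(t-t_0-2)$ by at most $C_1\eta$. In view of \eqref{e.window} and \eqref{e.gain1}, it is at most $H+C_1\eta$ on $\Gamma$. Hence,
\be\label{e.gain2}
Y(t_1,\cdot)\le H+2C_1\eta-4C_1\eta=H-\frac{\kappa\Delta}2\quad\text{on }[0,L].
\ee

\subsubsection*{Step four: the new trap}

Take $\eps$ so small that $C_N\eps\le\kappa/4$ and $3B\eps\le\kappa/16$, and set $h=h_+-\kappa\Delta/4$. By \eqref{e.gain1} and \eqref{e.gain2}, we have $Y(t_1,\cdot)\le h$ on $[-N,L]$. For $z\le-N$ and $x\ge0$, \eqref{e.trap} and \eqref{e.N} give
\[
U(t_1,x)\le W(x-c_*t_1-h)+q+\frac1{4B}\Big(\frac{\kappa\Delta}{4}+Bq\Big).
\]
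Thus, the solution is below $(h,q_1)$ at $t_1$, with
\[
q_1=2q+\frac{\kappa\Delta}{16B}\in[q,q_0].
\]
Choose $T_2$, independent of $\Delta$, so that $q_1e^{-\delta T_2}\le\eps\Delta/2$, and set $T=t_1-t_0+T_2$. We apply Lemma~\ref{l.invariance}(i) from the time $t_1$, and Lemma~\ref{l.invariance}(ii) from the time $t_0$. At $t_0+T$, the solution is trapped by $(h_--Bq,\,h+Bq_1,\,\eps\Delta/2)$. The width of this trap is
\[
\Delta-\frac{\kappa\Delta}4+\frac{\kappa\Delta}{16}+3Bq\le\Big(1-\frac\kappa8\Big)\Delta.
\]
We set $\theta=\min(\kappa/8,1-e^{-\delta T})$, and enlarge the width to $(1-\theta)\Delta$ and the last parameter to $\eps(1-\theta)\Delta$. The choice of $\theta$ preserves the second condition in \eqref{e.hyp}, and the endpoints have moved by at most $2\Delta$.~$\Box$

\appendix

\section{Existence of layered solutions}\label{s.exist}

Suppose first that $m(0)<\infty$, that the boundary value at $z=L$ is replaced by $\eta>0$, and that the initial condition $u_0$ is smooth, positive and compatible with the boundary conditions. On a short time interval, we map $[-m(t),L]$ to $[-m(0),L]$ by a smooth stretching that is the identity for $z\ge-m(0)/2$. This multiplies $a$ by a continuous positive factor and adds a bounded drift.

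Let $\tilde u$ be a continuous function on the fixed rectangle, with values in $[\frac12\min u_0,2\max u_0]$. It determines $m$, through $m'=\int_{-m}^0g(\tilde u)\,dz$, and a drift $\tilde Q$. We solve the linear problem
\[
u_t-\tilde Qu_z=a(z,\tilde u)u_{zz}+\mathbf 1_{z<0}\,\alpha^{-1}g(\tilde u)\,u
\]
in $W^{1,2}_r$, with the above initial and boundary conditions. This is possible by \cite{KK} near the jumps of $\mu$, and by \cite{Lieb} elsewhere.

For a short time, depending only on positive upper and lower bounds for $u_0$ and $m(0)$, the maximum principle keeps $u$ in the same range as $\tilde u$. The map $\tilde u\mapsto u$ is continuous by the $W^{1,2}_r$ estimates, and it is compact by the H\"older estimate. Schauder's theorem gives a fixed point. The barriers in the proof of Lemma~\ref{l.bounds}(i), together with the maximum principle in the rim, bound this solution above and away from zero. As $m$ is bounded below and grows at most exponentially, the solution is global.

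For general data, we approximate $u_0$ by such initial conditions, let $\eta\downarrow0$, and let $m(0)\to\infty$ if $x_-=-\infty$. The bounds on $u$ in \eqref{e.bd1} are uniform in the approximation, and comparison with a linear function gives $u\le\eta+C(L-z)$ in the rim. The local $W^{1,2}_r$ estimates, and the usual modulus of continuity at $t=0$ for uniformly parabolic equations, give a subsequence that converges to a layered solution. Finally, the interior estimate gives $|u_z(t,0)|\le Ct^{-1/2}$ for $t\le1$, so that $s(t)$ attains its initial value.~$\Box$

\end{document}
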